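# Quantum Divide and Conquer Beyond the Transfer Matrix: Faster Exact Optimization on Lattices and Planar Graphs

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Divide and conquer is a leading way to apply quantum processors to large graph optimization problems. However, the small separators that make it possible also make classical dynamic programming fast. This paper gives quantum algorithms that beat dynamic programming in the worst case. An Ising model with arbitrary fields on the $L\times L$ square lattice is optimized with about $2^{3L/4}$ gates, compared with $2^L$ for the transfer matrix. For maximum-weight independent set on the King's lattice of Rydberg arrays, the cost falls from about $1.618^L$ to $1.555^L$ gates, and to $1.494^L$ with quantum random access memory. On every $n$-vertex planar graph, the corresponding costs are $2^{2.237\sqrt n}$ and $2^{1.838\sqrt n}$. For general lattice models, the algorithms provably outperform every classical dynamic program built from maxima and sums.

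**INTRODUCTION**

Graph optimization is a central target for quantum computing. In their perspective on the U.S. Center for Quantum Technologies, Stewart et al. [1] highlight hybrid algorithms for large graphs on D-Wave and QuEra devices, namely the divide-and-conquer methods of Xu and Pothen for maximum independent set [2]. The perspective surveys a research program and states no theorem. This paper takes up its optimization result and establishes a worst-case speedup over the best exact methods, on planar graphs and on graphs native to both kinds of device.

The classical benchmarks come from dynamic programming. Up to polynomial factors, a transfer matrix costs $2^L$ on the square lattice. It costs $\varphi^L$ for independent sets on the King's lattice, where $\varphi$ is the golden ratio [3], and $2^{4m}$ on a Chimera graph with $m\times m$ cells [4]. Fomin and Thilikos solve planar independent set in time $2^{3.182\sqrt n}$ [5]. For small weights, Dorn reduces the exponent to $1.061\,\omega\sqrt n$, where $\omega$ is the matrix multiplication exponent [6]. This is $2.52\sqrt n$ as published and $2.39\sqrt n$ with the recently announced bound $\omega\le 9/4$ [7]. It would still exceed $2.12\sqrt n$ if $\omega=2$.

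The closest quantum result is due to Verclytte and Jakubik, who optimize over a separator tree of depth $d$ in time about $2^{d/2}$ and polynomial space [8]. Senge reports related results [9]. The shallowest such trees known to us for the square lattice have depth about $2.52L$ [10], so this approach is slower there than the classical transfer matrix. We know of no earlier quantum algorithm that beats the classical bounds in Table 1.

| Problem | Earlier bound | This work, circuits | This work, QRAM |
|---|---|---|---|
| $m\times m$ tile array, $q$-valued links | $q^m$ | $q^{11m/12}$ | $q^{5m/6}$ |
| Square lattice | $2^L$ | $2^{3L/4}$ | $2^{3L/4}$ |
| King's lattice, independent set | $\varphi^L$ | $1.555^L$ | $1.494^L$ |
| Chimera graph | $2^{4m}$ | $2^{11m/3}$ | $2^{10m/3}$ |
| Planar graph | $2^{2.39\sqrt n}$ (small weights) | $2^{2.237\sqrt n}$ | $2^{1.838\sqrt n}$ |

**Table 1**. Worst-case costs of exact optimization, with lower-order factors omitted. QRAM denotes quantum random access memory. All new bounds are polynomial in the bit length of the weights.

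**COMPUTATIONAL MODEL AND SEARCH STRATEGY**

Each problem asks for the maximum of a sum of terms. A term is a table with entries in $\mathbb Z\cup\{-\infty\}$. A *binary problem on a graph* has one bit per vertex and one term per vertex and per edge. This includes Ising models with fields and maximum-weight independent set. It suffices to compute the optimal value, since an optimal assignment can then be found by fixing variables one at a time. The notation $O^*$ hides factors polynomial in the input length. All algorithms have bounded error.

The *circuit model* counts one- and two-qubit gates, together with classical preprocessing. The *QRAM model* adds a unit-cost gate that swaps a target qubit with the memory qubit named by an address register [11]. Both the address and the memory may be in superposition. Two published tools are used.

*Maximum finding* [12]. The maximum of a function on $N$ points can be found with error at most $\delta$ using $O(\sqrt N\log(1/\delta))$ evaluations. The additional work per evaluation is polynomial in $\log N$ and the bit length.

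*Parallel lookup* [13]. In the circuit model, $N$ simultaneous lookups in a table of $N$ words of $b$ bits can be performed with $N\,\mathrm{poly}(b,\log N)$ gates.

Searches are nested in the standard way. Every subroutine called in superposition computes a function of its input registers. If it errs with probability at most $\delta$, then running it, copying its answer and running it backward implements the exact map to within $2\sqrt\delta$ in norm. These errors add over all calls. An exponentially small $\delta$ therefore suffices, at the price of a factor $O(\log(1/\delta))$ per level of nesting.

The main idea concerns the price of a separator with $s$ variables, each taking $q$ values. Enumerating it multiplies the cost of solving the pieces by $q^s$, and quantum search multiplies it by $q^{s/2}$. On a square array cut down the middle, the latter only ties the transfer matrix. Here the separator is itself divided. Pieces that touch one third of it are tabulated in advance, and the other two thirds are searched. Both steps carry the factor $q^{s/3}$, and a search through stored tables joins them. The cube-root balance recalls collision finding [14], and tables built inside an outer search appear in [15]. Ambainis et al. combined precomputation with search for dynamic programs over subsets [16].

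**LATTICE ALGORITHMS AND THEIR ANALYSIS**

A *tile array* is an $m\times m$ grid of tiles. Each pair of tiles with a common side shares a variable, called a link, with $q\ge2$ values. Each tile contributes one arbitrary term on its at most four links.

Consider a rectangle of tiles whose boundary links are fixed, except for the $r$ links on one side. Its table of optimal values, indexed by those links, can be computed with $O^*(q^r)$ gates. Start at the opposite side, add the tiles one at a time in lines parallel to that side, and maximize over a link once both of its tiles are present. The frontier never has more than $r+1$ links. This *sweep* accesses its tables in a fixed order and needs no QRAM.

**Theorem 1.** *A tile array can be optimized (a) in time $O^*(q^{5m/6})$ with QRAM, and (b) with $O^*(q^{(11/12+o(1))m})$ gates without QRAM. The $o(1)$ term tends to zero as $m\to\infty$, uniformly in $q$.*

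Cut the array vertically down the middle, and horizontally $h$ rows above the bottom. Let $\nu$ denote an assignment to the upper $m-h$ links of the vertical cut, and $\sigma$ an assignment to its lower $h$ links. Let $w$ and $e$ denote assignments to the left and right halves of the horizontal cut. Each half has at most $\lceil m/2\rceil$ links. In terms of the optimal values of the four rectangles,

$$
\mathrm{OPT}=\max_\nu\max_\sigma\Big\{\max_w\big[T_{NW}(\nu,w)+T_{SW}(\sigma,w)\big]+\max_e\big[T_{NE}(\nu,e)+T_{SE}(\sigma,e)\big]\Big\}.\tag{1}
$$

*Proof of Theorem 1(a).* Compute $T_{SW}$ and $T_{SE}$ in full, using one upward sweep for each $\sigma$. This costs $O^*(q^{h+m/2})$.

Now apply maximum finding to $\nu$. Each evaluation first sweeps the two upper rectangles downward and stores $T_{NW}(\nu,\cdot)$ and $T_{NE}(\nu,\cdot)$, at cost $O^*(q^{m/2})$. It then applies maximum finding to $\sigma$. For each $\sigma$, the maxima over $w$ and $e$ are found separately, each with $O^*(q^{m/4})$ lookups. The total is

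$$
O^*\Big(q^{h+m/2}+q^{(m-h)/2}\big(q^{m/2}+q^{h/2+m/4}\big)\Big).
$$

For $h=\lfloor m/3\rfloor$, the three exponents are $5m/6$, $5m/6$ and $3m/4$, up to additive constants. ∎

Without QRAM, a single lookup costs as much as reading the whole table. The next two lemmas work around this. Set $\lambda=\lceil Cm\log q\rceil$ for a sufficiently large constant $C$, and use $\delta=2^{-\lambda}$. Costs in the lemmas count operations on words, and all sizes are at most $q^{O(m)}$. The symbol $\lesssim$ hides a factor $\lambda^{O(\log\lambda)}=q^{o(m)}$. The first proof uses a recursion in the spirit of spatial search [17].

**Lemma 1.** *Suppose $D$ records are held in quantum registers, and the score of a given record can be computed at cost $R$. Then the first record of maximum score can be found without QRAM at cost $\lesssim D+R\sqrt D$.*

*Proof.* Attach to each record its position, which is used to break ties. Round $D$ and $R\ge2$ up to powers of two. Write $T(D)$ for the cost, so that $T(1)=O(R)$.

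Suppose $1<D\le R^2/2$. Divide the records into blocks of length $D'=\max(1,D^2/R^2)$, and apply maximum finding to the block index. One evaluation scans all $D$ records, copies the selected block into fresh registers, and solves that block recursively. Since $D\le R\sqrt{D'}$,

$$
T(D)\le O(\lambda)\sqrt{D/D'}\,\big(R\sqrt{D'}+T(D')\big).
$$

Thus $\tau(D)=T(D)/(R\sqrt D)$ satisfies $\tau(D)\le O(\lambda)(1+\tau(D'))$. The ratio $R^2/D\ge2$ is squared at each level until the block length reaches one. There are $O(\log\lambda)$ levels, and so $T(D)\lesssim R\sqrt D$.

For larger $D$, process $2D/R^2$ blocks of length $R^2/2$ in turn. Each costs $\lesssim R^2$, so the total is $\lesssim D$. ∎

The second lemma adds a sampling argument of the kind used by Clarkson [18].

**Lemma 2.** *Let $u$ be a table on $X$ held in quantum registers. Let $M$ be a fixed matrix on $X\times Y$, with $|Y|\le|X|$, whose row $M(x,\cdot)$ can be computed from $x$ at cost $R\ge|Y|$. Then the entire table*

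$$
v(y)=\max_x\,[u(x)+M(x,y)]
$$

*can be computed without QRAM at cost $\lesssim |X|+R\sqrt{|X||Y|}$. The circuit is chosen at random, and for each fixed $u$ the choice fails with probability $2^{-\Omega(\lambda)}$.*

*Proof.* Draw $\lambda|X|$ independent uniform samples from $X$ when the circuit is built. Their addresses are then classical, so the records $(x,u(x))$ can be formed by direct copying.

Process the samples in consecutive groups. The group that follows the first $p$ samples has size $\max(1,\lfloor p/|Y|\rfloor)$, with the last group truncated. Once $p\ge|Y|$, each full group multiplies $p$ by at least $1+1/(2|Y|)$. Hence there are $O(\lambda|Y|)$ groups, each of size at most $D=\lambda|X|/|Y|$.

Maintain the table $v_p$ of maxima over the first $p$ samples, starting from $v_0=-\infty$. Call $x$ *active* if $u(x)+M(x,y)>v_p(y)$ for some $y$. Testing a record for activity costs $O(R)$. Inactive records cannot change the table.

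With high probability, each group has at most $6\lambda$ active records. This is trivial for groups of size one, so assume $p\ge|Y|$. Fix $y$ and order $X$ by decreasing $u(x)+M(x,y)$. The first $p$ samples miss the top $\min(|X|,\lceil\lambda|X|/p\rceil)$ elements with probability at most $e^{-\lambda}$. Otherwise, at most $\lambda|X|/p$ elements beat $v_p(y)$.

Except with probability $|Y|e^{-\lambda}$, the active fraction of $X$ is therefore at most $\lambda|Y|/p$. The next group is independent of the earlier samples, so its expected number of active records is at most $\lambda$. By the Chernoff bound, this number exceeds $6\lambda$ with probability at most $2^{-6\lambda}$.

For each group, apply Lemma 1 a total of $6\lambda$ times, each time seeking the first active record after the one last found. Then compute the rows of the active records found and update the table. The total cost is

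$$
\lesssim |Y|\,(D+R\sqrt D)\lesssim |X|+R\sqrt{|X||Y|}.
$$

The samples cover $X$ except with probability $|X|e^{-\lambda}$. A union bound over this event and all groups completes the proof. ∎

*Proof of Theorem 1(b).* Use (1) with $h=\lfloor m/6\rfloor$, and apply maximum finding to $\nu$. Each evaluation sweeps the two upper rectangles as before.

For fixed $w$, a horizontal sweep gives the values $T_{SW}(\sigma,w)$ for all $\sigma$ at cost $R=O^*(q^h)$. Apply Lemma 2 with $u=T_{NW}(\nu,\cdot)$, $|X|\le q^{\lceil m/2\rceil}$ and $|Y|=q^h$. It returns the maximum over $w$ in (1) for every $\sigma$ at once. Apart from polynomial factors and $q^{o(m)}$, the cost is

$$
q^{m/2}+q^{m/6}\sqrt{q^{m/2}\,q^{m/6}}=2q^{m/2}.
$$

Do the same on the right, add the two tables, and scan for their maximum. There are at most $q^m$ values of $\nu$, so for large $C$ one choice of samples works for all of them with high probability. The outer search makes $O^*(q^{5m/12})$ evaluations, and $5/12+1/2=11/12$. ∎

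Nearest-neighbor models allow a larger gain, because their frontier can rotate about the center without growing. The construction uses the geometry of Baxter's corner transfer matrices [19].

**Theorem 2.** *A binary problem on the $L\times L$ square lattice can be optimized with $O^*(2^{3L/4})$ gates, without QRAM.*

*Proof.* Pad the lattice to $\{-h,\ldots,h\}^2$, where $h=\lfloor L/2\rfloor$. The two diagonals divide it into four closed triangles, and each edge lies in exactly one of them. Fix an assignment $z$ to the $h+1$ sites $(x,-x)$ with $0\le x\le h$.

In the triangle $|y|\le x\le h$, maintain a table indexed by one current site in each column $x=1,\ldots,h$. Initially these are the sites $(x,-x)$, and the table equals $0$ at the assignment given by $z$ and $-\infty$ elsewhere. Introduce the other sites in order of increasing $x+y$, breaking ties by decreasing $x$.

When $(x,y)$ is introduced, its earlier neighbors are $(x,y-1)$ and, if it lies in the triangle, $(x-1,y)$. Each is the current site of its column or the fixed origin. Add the terms of the new site and of these edges. Then maximize over $(x,y-1)$. This is valid because its only other possible later neighbor, $(x+1,y-1)$, has already been introduced.

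After $O^*(2^h)$ gates, the table is indexed by the next half-diagonal. Repeat in the other three triangles, rotating by a right angle each time. The final table is indexed by a copy of the first half-diagonal. Its entry at $z$, plus the term of the origin, is the optimum subject to $z$. Maximum finding over $z$ gives a total cost of $O^*(2^{h/2}\,2^h)=O^*(2^{3L/4})$. ∎

**PLANAR GRAPHS AND SEPARATOR SPLITTING**

The division of a separator into thirds does not require a lattice. For planar graphs it can be combined with Baker's layering [20] and the standard decomposition by root paths [21]. The key point is that one decomposition tree serves all layers at once.

**Theorem 3.** *A binary problem on an $n$-vertex planar graph can be optimized at cost $O^*(2^{c\sqrt n+O(n^{1/4})})$, where*

$$
c=\sqrt{27/8}<1.838\ \text{ with QRAM},\qquad c=\sqrt5<2.237\ \text{ without QRAM}.
$$

*Proof.* **Reducing the radius.** Make the graph connected using edges of weight zero, and form its breadth-first levels. Put $K=\lceil n^{3/4}\rceil$. Some residue class of levels modulo $K$ contains at most $n^{1/4}$ vertices. Enumerate their assignments classically. The remaining problem splits into independent bands of fewer than $K$ consecutive levels.

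For each band, delete the later levels and contract the earlier ones, if any, into a dummy root that carries no terms. It now suffices to treat a planar graph with at most $n$ vertices, all within distance $K$ of a root. Triangulate it using edges of weight zero, and take a breadth-first tree of the triangulation.

**The decomposition.** Let $P_v$ be the vertex set of the tree path from $v$ to the root. The duals of the non-tree edges form a tree $\mathcal T$ on the faces, with maximum degree three. Give each face $f=abc$ the bag $B_f=P_a\cup P_b\cup P_c$. Assign every term to one face containing its variables. The bags have the following property.

(∗) *If an edge of $\mathcal T$ is dual to $ab$, then every vertex that occurs in bags on both sides of it belongs to $P_a\cup P_b$.*

Indeed, the two sides consist of the faces inside and outside the fundamental cycle of $ab$. This cycle lies in $P_a\cup P_b$, and a path toward the root that meets $P_a\cup P_b$ never leaves it. A vertex of $B_f\setminus(P_a\cup P_b)$ therefore lies strictly on the same side of the cycle as $f$.

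Let $k=\Theta(\sqrt n)$ be an integer chosen below. Take a residue class $S$ of levels modulo $k$ with $s=|S|\le n/k$. The other vertices form *slabs* of fewer than $k$ consecutive levels, and no edge joins different slabs. Assign each term to the slab containing its variables outside $S$, using one extra empty slab for terms entirely within $S$. Every root path has at most $k$ vertices in each slab and $O(n^{1/4})$ vertices in $S$.

**Branch tables.** A *branch* $A$ is a component left by deleting one edge of $\mathcal T$, say the edge dual to $ab$. Let $S_A$ be the set of vertices of $S$ that occur in its terms. For a slab $\Lambda$ and an assignment $z$ to $S_A$, define a table $t_{A,\Lambda,z}$ indexed by the assignments to $(P_a\cup P_b)\cap\Lambda$. Its entries are the maxima, over the other variables of $\Lambda$, of the sum of the terms assigned to both $A$ and $\Lambda$. It has at most $2^{2k}$ entries.

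The branch consists of a face $abc$ and at most two smaller branches, attached along $bc$ and $ca$. By (∗), a variable eliminated within a smaller branch occurs in no bag outside that branch. Each entry is therefore a maximum over the at most $k$ remaining bits of $P_c\cap\Lambda$. The quantity maximized is the sum of the face's terms in $\Lambda$ and one entry from each smaller table. With maximum finding, all tables of $A$ for a given $z$ cost $O^*(2^{2k}\,2^{k/2})=O^*(2^{5k/2})$.

**Splitting $S$.** For each vertex of $S$, place a unit of mass on one incident face. Root $\mathcal T$ at a leaf, and let $f$ be a deepest face whose subtree has mass at least $s/3$. Deleting $f$ leaves an upper branch $A_0$ of mass at most $2s/3$, and lower branches $A_1,A_2$ of mass at most $s/3$ each. Missing branches are regarded as empty.

By (∗), a vertex of $S_{A_i}$ whose mass lies outside $A_i$ belongs to $B_f$. Hence

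$$
|S_{A_0}|\le \tfrac23s+O(n^{1/4}),\qquad |S_{A_1}|,\,|S_{A_2}|\le \tfrac13s+O(n^{1/4}).
$$

The slabs are independent once $S$ is fixed. Write $F_{f,\Lambda}$ for the sum of the terms assigned to $f$ and $\Lambda$. With assignments restricted where necessary,

$$
\mathrm{OPT}=\max_{z\in\{0,1\}^S}\ \sum_\Lambda\ \max_{y\in\{0,1\}^{B_f\cap\Lambda}}\Big[F_{f,\Lambda}(z,y)+\sum_{i=0}^2t_{A_i,\Lambda,z}(y)\Big].\tag{2}
$$

**With QRAM.** For $i=1,2$, compute and store the tables of $A_i$ for every assignment to $S_{A_i}$. Then apply maximum finding to the bits of $S_{A_0}$. Each evaluation builds the tables of $A_0$ once, and then applies maximum finding to the bits of $S\setminus S_{A_0}$. Within that search, each maximum over $y$ in (2) involves at most $3k$ bits and takes $O^*(2^{3k/2})$ lookups.

Put $s_0=|S_{A_0}|$. Up to polynomial factors and $2^{O(n^{1/4})}$, the total is

$$
2^{s/3+5k/2}+2^{s_0/2}\big(2^{5k/2}+2^{(s-s_0)/2+3k/2}\big).
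$$

The exponent is at most $\max(s/3+5k/2,\ s/2+3k/2)+O(n^{1/4})$. Take $k=\lceil\sqrt{n/6}\,\rceil$, so that $s\le6k$. Both expressions are then at most $9k/2=\sqrt{27n/8}+O(1)$.

**Without QRAM.** Apply maximum finding to all of $S$, and build the tables within each evaluation. Run the at most $2^{2k}$ searches for one table in lockstep. Each of their $O^*(2^{k/2})$ rounds is served by parallel lookup at cost $O^*(2^{2k})$, so the tables still cost $O^*(2^{5k/2})$ gates.

The maximum over $y$ in (2) is treated in the same way. Tabulate over two of the three paths, search over the third, and scan the result. The total exponent is $s/2+5k/2$. For $k=\lceil\sqrt{n/5}\,\rceil$, this is at most $\sqrt{5n}+O(1)$. ∎

**HARDWARE GRAPHS AND CLASSICAL LIMITS**

Theorem 1 covers two nonplanar hardware geometries. A King's-lattice instance is a set of weighted sites in an $L\times L$ grid, in which horizontal, vertical and diagonal neighbors are adjacent. A Chimera graph is an $m\times m$ array of $K_{4,4}$ cells, with four couplers between neighboring cells.

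**Corollary.** *Maximum-weight independent set on the King's lattice costs $O^*(\varphi^{(5/6+o(1))L})$ with QRAM and $O^*(\varphi^{(11/12+o(1))L})$ without it. A binary problem on a Chimera graph costs $O^*(2^{10m/3})$ and $O^*(2^{(11/3+o(1))m})$, respectively.*

*Proof.* For the King's lattice, put $b=\lceil\sqrt L\rceil$ and $m=\lceil L/b\rceil$. Pad with empty sites and cover the grid with $m\times m$ closed squares of side $b$. Every edge lies in some square. Charge each weight to one square containing its site.

A link records which of the $b+1$ sites on a shared side are selected. No two consecutive sites can be selected, so $q\le\varphi^{b+2}$. A tile entry is the greatest charged weight of an independent set in the square that agrees with its links, or $-\infty$ if there is none. Row-by-row dynamic programming computes all entries in time $O^*(2^{O(b)})$. The squares containing any given site are connected through links that record it, so the local choices agree globally. Finally, $q^m\le\varphi^{L+O(\sqrt L)}$, and every polynomial in $q$ is $2^{O(\sqrt L)}$.

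For Chimera, use the cells as tiles. A link records the four coupled bits of its left or upper cell, so $q=16$. A tile entry maximizes over the cell's own bits, subject to agreement with its right and lower links. It includes the cell's internal terms and the couplers to its left and above. ∎

For general lattice models, the classical bounds cannot be improved by choosing a better contraction order. A *pure dynamic program* is a circuit of two-input maximum and sum gates that takes the table entries as inputs and returns the optimum for all integer entries. The following argument is a standard one for monotone circuits [22,23], included to make the comparison precise.

**Proposition.** *For $m,L\ge3$, a pure dynamic program needs at least $q^m$ gates for tile arrays, and at least $2^L$ gates for binary problems on the square lattice.*

*Proof.* A *derivation* expands the output, choosing one input at each maximum and both inputs at each sum. It yields a sum of table entries, represented by an integer vector. Each assignment likewise gives a 0/1 vector that selects one entry per term. The two families have the same maximum in every integer direction, and hence the same convex hull. The only integer points of a 0/1 polytope are its vertices, so the families coincide.

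If a gate occurs in two derivations, exchanging the parts below it gives two more derivations. Both parts must therefore cover the same set $J$ of terms. They must also agree on every variable shared between $J$ and its complement. A gate with $d$ shared variables thus serves at most a fraction $q^{-d}$ of all assignments.

For tile arrays, every derivation contains a gate covering between one third and two thirds of the tiles. Suppose its set $J$ shared fewer than $m$ links. The numbers $r$ and $c$ of rows and columns meeting both $J$ and its complement would then satisfy $r+c<m$. The remaining rows and columns would all lie on one side of the partition, leaving at most $rc<m^2/4$ tiles on the other. This is impossible, so $d\ge m$, and at least $q^m$ gates are needed.

For the square lattice, a derivation restricted to the edge terms gives a branch decomposition. The $L\times L$ grid has branchwidth $L$ [24], so some gate in the derivation has $d\ge L$. The same count applies with $q=2$. ∎

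**CONCLUSION**

Quantum divide and conquer can beat dynamic programming on graphs with small separators. Dividing the separator itself lowers the exponent for all tile arrays and all planar graphs, and every family considered retains a speedup without QRAM. For tile arrays and the square lattice, the advantage over pure dynamic programming is unconditional.

These are asymptotic results for fault-tolerant machines with exponentially large memories, and they make no claim about the present devices discussed in [1,2]. The lower bound does not cover arbitrary classical algorithms. For the King's lattice, Chimera graphs and planar graphs, the comparison is with the best bounds known to us. Whether the exponents can be lowered further, and whether a similar gain holds for all graphs of a given treewidth, are left open.
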